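\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\D}{\mathsf D}
\newcommand{\U}{\mathsf U}
\newcommand{\M}{\mathsf M}
\newcommand{\F}{\mathsf F}

\begin{document}
\title{The phase diagram of the orthogonal-invariant quantum spin system on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the variational problem for the free energy of the two-parameter, orthogonal-invariant quantum spin system on the complete graph, for every spin $S\ge1$ and all couplings, and we classify its singularities. In spin $1$ this proves the phase diagram conjectured by Ryan for the bilinear-biquadratic Heisenberg model. In higher spins, cooling the system produces at most three transitions. The diagram depends on the spin through two sharp thresholds: the boundary of the disordered phase has a tricritical point exactly when $S\le\frac72$, and there is a further transition inside the ferromagnetic phase exactly when $4\le S\le10$.

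The main step is to place all candidate equilibrium states on one curve and to count its turning points.
\end{abstract}

\section{Introduction}

The spin $\frac12$ Heisenberg ferromagnet on the complete graph was solved by T\'oth \cite{Toth} and Penrose \cite{Penrose}. Bj\"ornberg \cite{Bj} extended this to the $GL(\theta)$-invariant interaction in every spin $S$, where $\theta=2S+1$. Ryan \cite{Ryan} considered the two-parameter $O(\theta)$-invariant family of Ueltschi \cite{Ue}. His main theorem expresses the free energy as a maximum over a polytope when $\theta=2,3$, and he treats $\theta>3$ when the coupling $L_2$ is non-negative. For $L_2<0$ the maximisation is solved there only in spin $\frac12$. In spin $1$ he describes the disordered region, partly with computer assistance, and conjectures the rest of the phase diagram.

A variational formula in higher spins is not itself the difficulty. It follows from the general mean-field principle of Fannes, Spohn and Verbeure \cite{FSV} and Raggio and Werner \cite{RW}, together with a rearrangement which Olander \cite{Ol} uses for multipartite versions of the model. We claim no novelty for that step. Two-block models are studied in \cite{BRR}, and the extreme eigenvalues in finite volume in \cite{JSZ,SJZ}.

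The function to be maximised is also the mean-field functional of a classical system: the Blume--Emery--Griffiths model \cite{BEG} for $\theta=3$, the Ashkin--Teller model for $\theta=4$ (see \cite{DBGK} for a non-rigorous mean-field diagram), and a cubic model \cite{KLU} for even $\theta$. Biskup and Chayes \cite{BC} analyse the cubic model rigorously, on what is for us the line $L_1+L_2=0$. From them we take the idea of giving each coordinate plane a weight and an Ising magnetisation.

In this paper we solve the maximisation problem in the whole half-plane $L_2<0$, for every $\theta\ge3$. We determine when the maximiser is unique and where the free energy is analytic.

Section \ref{sec:mf} recalls the mean-field functional. In Section \ref{sec:main} we prove Theorem \ref{thm:main}, assuming Proposition \ref{prop:turn}, which is proved in Section \ref{sec:turn}. Section \ref{sec:pd} derives the phase diagrams. The appendices contain the numerical estimates.

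\subsection{Models and results}

Let $\theta\ge3$. On $\mathbb C^\theta\otimes\mathbb C^\theta$ put $T=\sum_{i,j}|i,j\rangle\langle j,i|$ and $Q=\sum_{i,j}|i,i\rangle\langle j,j|$. The Hamiltonian on $(\mathbb C^\theta)^{\otimes n}$ and the free energy are
\[
H=-\sum_{1\le x<y\le n}(L_1T_{x,y}+L_2Q_{x,y}),\qquad
\Phi=\lim_{n\to\infty}\frac1n\log\tr e^{-H/n}.
\]
We use the notation
\[
a=L_1+L_2,\quad b=L_1-L_2,\quad k=-\frac ab,\qquad
r=\lfloor\theta/2\rfloor,\quad \epsilon=\theta-2r,\quad m=\frac\theta2-1.
\]
Outside the sector $b>\max(a,0)$ the picture follows from \cite{Bj,Ryan}, as we recall in Section \ref{sec:mf}. There $\Phi$ fails to be analytic exactly on the half-lines
\begin{equation}\label{eq:halflines}
a=\beta_c\ge b\quad\text{and}\quad a=b\ge\beta_c,\qquad \beta_c=2\,\tfrac{\theta-1}{\theta-2}\log(\theta-1),
\end{equation}
where it is not differentiable.

Inside the sector, cooling the system means increasing $b$ along a \emph{ray}, on which $k>-1$ is fixed. A transition is \emph{first order} if $\Phi$ is not differentiable along the ray. It is \emph{second order} if $\Phi$ is differentiable along the ray, but not twice.

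For $s>1$ let $u(s)>0$ solve $u\coth u=s$, and put $\ell(s)=\log(\sinh u/u)$. For $0<s\le1$ put $u(s)=0$ and $\ell(s)=-\log s$. Define
\begin{align*}
G(s)&=\tfrac k2s^2+\tfrac12u(s)^2-s\ell(s)-s,& g(s)&=G'(s)=ks-\ell(s),\\
G_0(s)&=\tfrac k2s^2+s\log s-s,& g_0(s)&=G_0'(s)=ks+\log s.
\end{align*}
Let $\tau=\tau(s)$ and $\tau_0=\tau_0(s)$ be the smallest positive solutions of $g(\tau)=g(s)$ and $g_0(\tau_0)=g(s)$. Set
\[
B(s)=s+(r-1)\tau+\tfrac\epsilon2\tau_0,\qquad
E(s)=G(s)+(r-1)G(\tau)+\tfrac\epsilon2G_0(\tau_0).
\]

\begin{thm}\label{thm:main}
Let $\theta\ge3$ and $b>\max(a,0)$. Then
\begin{equation}\label{eq:main}
\Phi=\log b-1-\frac2b\min\{E(s):B(s)=b/2\}.
\end{equation}
Along each ray the minimising $s$ increases strictly with $b$. Each ray contains at most three transitions, each of first or second order, and exactly one if $\theta=3$. At every other point of the sector the minimiser is unique and $\Phi$ is a real-analytic function of $(L_1,L_2)$.
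\end{thm}

The next two theorems identify these transitions.

\subsection{Phase diagram for spin 1}

For $\theta=3$ put $J_1=L_1$ and $J_2=L_1+L_2$. Up to a constant, $H$ is then unitarily equivalent to $-\sum_{x<y}(J_1\,S_x\cdot S_y+J_2(S_x\cdot S_y)^2)$; see \cite{Ryan}. Let $\mathcal C$ be the boundary of the disordered region within $J_1\ge J_2$. By \cite[Proposition 1.9]{Ryan}, it consists of the half-line $J_2=2J_1-3\le\frac32$ and a convex arc from $(\frac94,\frac32)$ to $(\log16,\log16)$.

\begin{thm}\label{thm:spin1}
The free energy of the bilinear-biquadratic model fails to be analytic exactly on $\mathcal C$ and on the half-lines $J_1\le J_2=\log16$ and $J_1=J_2\ge\log16$. The transition is second order on the straight part of $\mathcal C$, including $(\frac94,\frac32)$, and first order on the rest of $\mathcal C$. In $J_1>J_2$ the maximiser is unique except at these first order points.
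\end{thm}

This proves the conjecture in \cite[Remark 1.8]{Ryan}. It also answers the question left open there: the free energy is analytic across $J_1=0$, $J_2<-3$. So at positive temperature no transition separates the ``fourth phase'' from the ferromagnet.

\subsection{Higher spins}

Let $x_1\ge\dots\ge x_\theta$ be the spectrum of an equilibrium one-site density matrix, and put $y_i=x_i-x_{\theta+1-i}$ for $i\le r$. We will see that $by_1=2u(s)$ and $by_i=2u(\tau)$ for $i\ge2$. For $\theta\ge4$ we name the possibilities as follows.
\begin{center}
\begin{tabular}{lll}
$\D$& disordered& $y_1=\dots=y_r=0$\\
$\U$& uniformly magnetised& $y_1=\dots=y_r>0$\\
$\M$& mixed& $y_1>y_2=\dots=y_r>0$\\
$\F$& ferromagnetic& $y_1>y_2=\dots=y_r=0$
\end{tabular}
\end{center}

\begin{thm}\label{thm:higher}
Let $\theta\ge4$.
\begin{enumerate}
\item As $b$ increases, a ray passes through $\D,\F$ if $k\le\frac12$, and through $\D,\U$ if $k\ge1$. If $\frac12<k<1$ it passes through $\D,\F$, or $\D,\U,\F$, or $\D,\U,\M,\F$. The last sequence occurs for all $k<1$ close to $1$. Every change of phase is a transition. There is at most one further transition on the ray. It lies inside $\F$, and is absent if the ray meets $\M$.
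\item The transition $\U$--$\F$ is first order, and $\M$--$\F$ is second order. For $\theta\ge6$ the transition $\U$--$\M$ is first order.
\item There is $k_*<1$ such that $\D$ ends in a second order transition at $b=\theta$ if $k>k_*$, and in a first order transition at some $b<\theta$ if $k<k_*$.

If $\theta\le8$, then $k_*=\frac12-\frac3\theta$ and the transition at $k_*$ is second order (a tricritical point). If $\theta\ge9$, then $k_*>\frac12-\frac3\theta$ and it is first order (a critical end point). Moreover $k_*<\frac12$ if and only if $\theta\le21$.
\item Some ray has a transition inside $\F$ if and only if $9\le\theta\le21$. For these $\theta$, every ray with $k$ slightly larger than $k_*$ has one, of first order.
\end{enumerate}
\end{thm}

The first order points are given by (\ref{eq:main}) as the points where two roots have equal $E$. We have no closed form for them, nor for the values of $k\in(\frac12,1)$ at which the sequence of phases changes. For the order of $\U$--$\M$ when $\theta=4,5$, see Remark \ref{rmk:45}.

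\section{The mean-field functional}\label{sec:mf}

Let $h$ be a Hermitian operator on $\mathbb C^\theta\otimes\mathbb C^\theta$ which commutes with $T$. The mean-field principle \cite{FSV,RW} states that
\[
\lim_{n\to\infty}\frac1n\log\tr\exp\Big(\frac1n\sum_{x<y}h_{x,y}\Big)
=\max_\varrho\Big[\tfrac12\tr\big(h\,(\varrho\otimes\varrho)\big)-\tr\varrho\log\varrho\Big],
\]
where $\varrho$ ranges over density matrices on $\mathbb C^\theta$. In our case the first term is
\[
\tfrac{L_1}2\tr\varrho^2+\tfrac{L_2}2\tr\varrho\varrho^T
=\tfrac a{2\theta}+\tfrac a2\|\mathrm{Re}\,\varrho-\theta^{-1}\mathrm{id}\|_2^2+\tfrac b2\|\mathrm{Im}\,\varrho\|_2^2,
\]
with real and imaginary parts taken entrywise. The disordered region, where $\theta^{-1}\mathrm{id}$ is a maximiser, is therefore convex and stable under decreasing $a$ or $b$. It contains $a=b=\beta_c$ by \cite{Bj}. So $\Phi=\log\theta+a/(2\theta)$ whenever $a,b\le\beta_c$.

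For $a=b\ge\beta_c$ the functional is unitarily invariant and has a non-uniform maximiser \cite{Bj}. Hence there are maximisers with $\mathrm{Im}\,\varrho=0$ and with $\mathrm{Im}\,\varrho\neq0$, and $\Phi$ is not differentiable in $b$. For $a>b$, $\Phi$ is analytic except on $a=\beta_c$, where it is not differentiable \cite[Theorem 1.10]{Ryan}. This accounts for (\ref{eq:halflines}).

From now on $b>\max(a,0)$, so $L_2<0$. If $\varrho$ has ordered spectrum $x$, then $\tr\varrho\varrho^T\ge\sum_ix_ix_{\theta+1-i}$. For any probability vector $x$, ordered or not, the value on the right is attained by giving $x_i$ and $x_{\theta+1-i}$ the eigenvectors $(|i\rangle\pm\sqrt{-1}\,|\theta+1-i\rangle)/\sqrt2$; compare \cite{Ol}. Thus $\Phi$ is the maximum of
\begin{equation}\label{eq:phi}
\phi(x)=\frac a2\sum_{i=1}^\theta x_i^2+\frac{b-a}4\sum_{i=1}^r(x_i-x_{\theta+1-i})^2-\sum_{i=1}^\theta x_i\log x_i,
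\end{equation}
both over all probability vectors and over the ordered ones. For $\theta=3$ this is the formula of \cite[Theorem 1.1]{Ryan}.

Our analysis rests on the functions
\[
R=\ell',\qquad A=\ell''\qquad\text{on }[1,\infty),
\]
which depend on neither $\theta$ nor $k$. We always write $v=s-1$. Given $0<h\le c$, let $\av{\cdot}_j$ be the average over $c-h\le v\le c+h$ with weight proportional to $(h^2-(v-c)^2)^j$. The following is proved in Appendix \ref{app:R}.

\begin{lem}\label{lem:R}
The function $R$ is analytic on $[1,\infty)$, with $R(1)=\frac12$ and $A(1)=\frac1{10}$.
\begin{enumerate}
\item[(a)] $0<A<0.101$ and $A'\le\frac1{175}$. The derivative $A'$ changes sign exactly once, from positive to negative.
\item[(b)] $1-\frac1s<R<1$, \ $0.95/\max(5,s)^2\le A\le s^{-2}$, \ and $\ell\le s-\log2s$.
\item[(c)] For $v\le\frac54$ we have $A''<0$ and $-A'\ge0.0177v-0.00595$. Also $-A'>\frac34A^2$ for $v\ge\frac34$, and $-A'\ge\frac32A^2$ for $v\ge\frac54$.
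\item[(d)] If $c\le\frac58$, then $\av{-A''}_1\ge0.017$ and $\av{A'''}_2<0.0185(c-0.41)$.
\end{enumerate}
\end{lem}

We have $g'=k+1/s$ on $(0,1)$ and $g'=k-R$ on $(1,\infty)$, so $g$ is strictly concave. For $k<1$, let $s_c$ be its maximum point, and let $s_1\ge s_c$ solve $g(s_1)=g(1)$. Then $s_c=s_1=1$ for $k\le\frac12$, and $1<s_c<s_1$ for $\frac12<k<1$. For $k\ge1$, $g$ is increasing and we put $s_c=s_1=\infty$.

Note that $\tau_0\le\tau\le s$, and that
\[
\tau=s\ \text{ for }s\le s_c,\qquad 1<\tau<s_c\ \text{ for }s_c<s<s_1,\qquad \tau_0=\tau<1\ \text{ for }s>s_1.
\]
The intervals $(0,1)$, $(1,s_c)$, $(s_c,s_1)$, $(s_1,\infty)$ will correspond to $\D,\U,\M,\F$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first reduce the problem to one variable.

\begin{lem}\label{lem:curve}
Formula (\ref{eq:main}) holds. If $x$ is an ordered maximiser of $\phi$, then for some minimiser $s$ in (\ref{eq:main}) the entries of $bx$ are $s\pm u(s)$ (once), $\tau\pm u(\tau)$ ($r-1$ times) and $\tau_0$ ($\epsilon$ times).
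\end{lem}

\begin{proof}
Write $bx_i=\sigma_i+u_i$ and $bx_{\theta+1-i}=\sigma_i-u_i$ for $i\le r$, and $bx_{r+1}=\sigma_0$ if $\theta$ is odd. Then
\[
\phi=\log b-1-\frac2b\Big(\sum_{i=1}^r\Gamma(\sigma_i,u_i)+\frac\epsilon2\Gamma(\sigma_0,0)\Big),\quad
\Gamma(\sigma,u)=\frac{k\sigma^2-u^2}2+\frac12\sum_\pm(\sigma\pm u)\log(\sigma\pm u)-\sigma.
\]
Since $\partial_u\Gamma=\operatorname{artanh}(u/\sigma)-u$, the minimum of $\Gamma$ over $0\le u\le\sigma$ is attained only at $u(\sigma)$. It equals $G(\sigma)$. So we must minimise
\begin{equation}\label{eq:cE}
\cE=\sum_{i=1}^rG(\sigma_i)+\frac\epsilon2G_0(\sigma_0)\qquad\text{subject to}\qquad\sum_{i=1}^r\sigma_i+\frac\epsilon2\sigma_0=\frac b2.
\end{equation}

Take the minimiser given by an ordered $x$. Its coordinates are positive, because $g(0+)=g_0(0+)=-\infty$. Hence all the $g(\sigma_i)$, and $g_0(\sigma_0)$ if $\theta$ is odd, take a common value. At most one $\sigma_i$ exceeds $s_c$, since $G''<0$ there and we could otherwise move two of them apart. So the largest is some $s$, and the others equal $\tau(s)$.

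It remains to show that $\sigma_0=\tau_0(s)$. This can fail only if $k<0$ and $\sigma_0>1/|k|>1$. But then $bx_1>1$, which forces $\sigma_1>1=s_c$. Both $G''(\sigma_1)$ and $G_0''(\sigma_0)$ are then negative, which is again impossible at a minimum.
\end{proof}

Let $\cS(b)$ be the set of minimisers in (\ref{eq:main}), and $e(b)$ the minimum. We call $s$ \emph{optimal} if $s\in\cS(2B(s))$. The functions $B$ and $E$ are continuous in $(k,s)$, and $s<B(s)\le\theta s/2$. As $e$ is continuous by (\ref{eq:cE}), the graph of $\cS$ is closed, also when $k$ varies.

\begin{lem}\label{lem:opt}
Fix $k$.
\begin{enumerate}
\item[(i)] If $b<b'$, $s\in\cS(b)$ and $s'\in\cS(b')$, then $s<s'$.
\item[(ii)] A point $s$ is not optimal if $B<B(s)$ just to its right, or if $s\ne s_c$ and $B>B(s)$ just to its left.
\item[(iii)] If $\cS(b)$ has more than one point, there is a first order transition at $b$.
\item[(iv)] Suppose that $\cS(b)=\{s\}$, that $B$ and $E$ are analytic near $(k,s)$, and that $B'(s)>0$. Then $\Phi$ is analytic near this point, with $2e'(b)=g(s)$ and
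\begin{equation}\label{eq:second}
\frac1{4e''(b)}=\frac{B'(s)}{g'(s)}=\frac1{g'(s)}+\frac{r-1}{g'(\tau)}+\frac{\epsilon}{2g_0'(\tau_0)}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Regard $\tau$ and $\tau_0$ as increasing functions of $\mu=g(s)$. Then $y=(r-1)\tau+\frac\epsilon2\tau_0$ is strictly increasing in $\mu$. Write $(r-1)G(\tau)+\frac\epsilon2G_0(\tau_0)=J(y)$. We have $J'(y)=\mu$, so $J$ is strictly convex. Every value of $f_b(s)=G(s)+J(b/2-s)$ is a value of $\cE$, so $f_b\ge e(b)$, with equality on $\cS(b)$.

If $s'<s$ in (i), strict convexity gives $f_b(s')+f_{b'}(s)<f_b(s)+f_{b'}(s')$, which is impossible. Also $s'\ne s$, since $B(s')\neq B(s)$.

For (ii), note that $f_b'(s)=J'(B(s)-s)-J'(b/2-s)$ has the sign of $B(s)-b/2$. The condition $s\ne s_c$ ensures that $f_b$ is defined to the left of $s$.

For (iii), distinct points of $\cS(b)$ have distinct $\mu$, since $s=b/2-y$. Each gives a differentiable upper bound $b'\mapsto G(b'/2-y)+J(y)$ for $e$, which touches it at $b$ with slope $\mu/2$.

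For (iv), the minimisers at nearby parameters are close to $s$, so the implicit function theorem applies. The formulae follow from $E'=gB'$.
\end{proof}

It remains to control the sign of $B'$. Clearly $B'>0$ on $(0,1)$ and on $(1,s_c)$. On $(s_1,\infty)$ we have
\begin{equation}\label{eq:psi}
B'=1-m\psi,\qquad\psi=\frac{R(s)-k}{k+1/\tau},
\end{equation}
where $\psi$ does not depend on $\theta$, and $\psi\to0$ as $s\to\infty$.

\begin{prop}\label{prop:turn}
Let $-1<k<1$.
\begin{enumerate}
\item On $(s_1,\infty)$ the derivative $\psi'$ has the sign of $\tau\sqrt{A(s)}-\psi$. It has at most one zero, where it passes from positive to negative. If $\theta\le8$, then $B''>0$ at every zero of $B'$ in this interval.
\item If $\theta\ge4$ and $k>\frac12$, then $B''>0$ at every zero of $B'$ in $(s_c,s_1)$.
\item If $\theta\ge4$, $k>\frac12$ and $B'(s_1-)\ge0$, then $B'>0$ on $(s_1,\infty)$.
\end{enumerate}
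\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Formula (\ref{eq:main}) and the monotonicity are Lemmas \ref{lem:curve} and \ref{lem:opt}(i). Fix a ray, and let first $\theta\ge4$. Let $b_\D\le b_\U\le b_\M$ be the suprema of those $b$ for which $\cS(b)$ contains a point that is at most $1$, $s_c$, $s_1$ respectively. Between consecutive thresholds, $\cS(b)$ lies in one of the four open intervals, on each of which $B$ and $E$ are analytic.

\emph{Between thresholds.} On the first two intervals $B'>0$. On the third, $B'$ has at most one zero, which is a strict local minimum of $B$. By Lemma \ref{lem:opt}(ii) the optimal points there lie in a final subinterval on which $B'>0$. In all three cases the minimiser is unique and $\Phi$ is analytic.

On $(s_1,\infty)$, the set where $B'\le0$ is empty or is an interval with ends $\alpha\le\beta$, and $B'<0$ in its interior. Each $\cS(b)$ has at most one point in $(s_1,\alpha)$ and at most one in $(\beta,\infty)$. If $\alpha<\beta$, no point of the interval is optimal.

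Let $b_\F$ be the supremum of those $b$ for which $\cS(b)$ contains a point at most $\alpha$. Then $\Phi$ is analytic, and the minimiser unique, for all $b>b_\M$ other than $b_\F$. Suppose that $b_\F>b_\M$. Then either $\cS(b_\F)$ has two points, or it is the single point $\alpha=\beta$, at which $e''$ diverges by (\ref{eq:second}). Either way $b_\F$ is a transition. We record that
\begin{equation}\label{eq:extra}
b_\F>b_\M\quad\text{requires an optimal point in }(s_1,\alpha].
\end{equation}

If $b_\U<b_\M$, some point of $(s_c,s_1)$ is optimal. Parts 2 and 3 of Proposition \ref{prop:turn} then give $B'>0$ from that point on. So $\cS(b_\M)=\{s_1\}$, and there is no $b_\F$. Hence there are at most three exceptional values of $b$.

\emph{At a threshold.} Since its graph is closed, $\cS$ contains a point on each side of the corresponding junction $1$, $s_c$ or $s_1$, in the weak sense. If $\cS$ has several points, the transition is first order. Otherwise $\cS$ is the junction itself, and $e'$ is continuous. We check that the one-sided limits of (\ref{eq:second}) then differ, so that the transition is second order.

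At $s=1$ the slope of $g$ drops from $k+1$ to $k-\frac12$, which changes (\ref{eq:second}). At $s=s_1>1$ the slope $g'(\tau)$ rises from $k-\frac12$ to $k+1$. At $s=s_c>1$ we have $B'(s_c+)=2-r$, so this point can be optimal only if $r=2$. In that case (\ref{eq:second}) tends to $+\infty$ from the left, and has a finite limit from the right by Remark \ref{rmk:45}.

\emph{The case $\theta=3$.} Now $B$ and $E$ do not involve $\tau$, so they are analytic for all $s>1$. If $k>\frac12$, then $g'>-\frac12$ and $g_0'>\frac12$, so $B'=1+g'/(2g_0')>0$. If $k\le\frac12$, every zero of $B'$ in $(1,\infty)$ is a strict local minimum of $B$. In both cases $\cS(b)$ has at most one point greater than $1$, and $B'>0$ there. So $b_\D$ is the only exceptional value, and it is a transition as above.
\end{proof}

\section{Phase diagrams}\label{sec:pd}

\subsection{The disordered phase and spin 1}

\begin{prop}\label{prop:D}
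For all $\theta\ge3$, the assertions of Theorem \ref{thm:higher}(3) hold, apart from the last sentence.
\end{prop}

\begin{proof}
For $s\le1$ we have $B=\theta s/2$, so $b_\D\le\theta$. Take $b=\theta$. The function $\cE$ depends on $k$ through $\frac k2(\sum\sigma_i^2+\frac\epsilon2\sigma_0^2)$, and under the constraint this bracket is minimal only when all coordinates equal $1$. So if $1\in\cS(\theta)$ for some $k$, then $\cS(\theta)=\{1\}$ for all larger $k$.

Let $k_*$ be the infimum of such $k$. For $k>k_*$ the transition is at $b=\theta$ and is second order. For $k<k_*$ the set $\cS(b_\D)$ contains $b_\D/\theta<1$ and a point at least $1$, so the transition is first order.

We have $B>\theta/2$ on $(1,s_1]$, and $s_1\to\infty$ as $k\uparrow1$. So for $k$ near $1$ the only root of $B=\theta/2$ is $1$, and $k_*<1$.

For $k\le\frac12$ we have $B'(1+)=1-m(\frac12-k)/(1+k)$, which has the sign of $k-k_t$, where $k_t=\frac12-\frac3\theta$. Hence $k_*\ge k_t$. At $k=k_t$ we have $\psi(1+)=1/m$, so by Proposition \ref{prop:turn}(1), $B''(1+)$ has the sign of $1/m-1/\sqrt{10}$. This is positive exactly when $\theta\le8$.

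If $\theta\le8$, it follows that $B'>0$ on $(1,\infty)$ at $k=k_t$. So $\cS(\theta)=\{1\}$ there, and $k_*=k_t$.

If $\theta\ge9$, the point $1$ is not optimal at $k_t$, so $k_*>k_t$. For $k\uparrow k_*$, the points of $\cS(\theta)$ exceed $s_1$ and satisfy $B=\theta/2$. They stay away from $1$. This is clear if $k_*>\frac12$. Otherwise it holds because $B'$ is jointly continuous and $B'(1+)>0$ at $k_*$. So at $k_*$ the set $\cS(\theta)$ contains $1$ and a larger point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin1}]
Here $a=J_2$, $b=2J_1-J_2$ and $\beta_c=\log16$, so (\ref{eq:halflines}) gives the two half-lines. By Theorem \ref{thm:main}, the only singular point on each ray is the end of the disordered phase, and these points form $\mathcal C$. By Proposition \ref{prop:D}, the transition is second order precisely when $k\ge-\frac12$, and it then lies at $b=3$. This is the half-line $J_2=2J_1-3\le\frac32$. Uniqueness follows from Lemmas \ref{lem:curve} and \ref{lem:opt}(iii) and Theorem \ref{thm:main}.
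\end{proof}

\subsection{Higher spins}

The threshold between $\theta=21$ and $\theta=22$ comes from the following comparisons of energies, proved in Appendix \ref{app:22}.

\begin{prop}\label{prop:22}
\begin{enumerate}
\item Let $k=\frac12$. Then $\cS(\theta)=\{1\}$ if $\theta\le21$, and $1\notin\cS(\theta)$ if $\theta\ge22$.
\item Let $\theta=22$, $k<1$ and $s>s_1$. If $\psi<\frac1{10}$ on $(s_1,s)$ and $\psi'(s)\ge0$, then $s$ is not optimal.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
\emph{Parts 1 and 2.} The order of the phases, and the count of transitions, were obtained in Section \ref{sec:main}. The phase $\M$ cannot follow $\D$ directly, because $b_\D\le\theta$ while $B>\theta/2$ on $(1,s_1]$.

By Lemma \ref{lem:R}(b), $s_c\le1/(1-k)$ and $(1-k)s_1\ge\log2s_1-1$. So $s_1/s_c\to\infty$ as $k\uparrow1$. For $k$ near $1$ we can therefore choose $\theta s_c<b<2s_1$, and then every root of $B=b/2$ lies in $(s_c,s_1)$. Thus $\M$ occurs.

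A transition $\U$--$\F$ skips the interval $(s_c,s_1)$, so it is first order. We saw that $\cS(b_\M)=\{s_1\}$ when $\M$ occurs, and that $s_c>1$ is not optimal when $r\ge3$.

\emph{Part 3.} Only the last sentence remains. For $9\le\theta\le21$ the minimiser at $b=\theta$ is unique at $k=\frac12$ but not at $k_*$, so $k_*<\frac12$. For $\theta\ge22$ we get $k_*>\frac12$.

\emph{Part 4.} If $\theta\le8$, Proposition \ref{prop:turn}(1) shows that $\alpha=s_1$ whenever $\alpha$ exists. By (\ref{eq:extra}) there is no transition inside $\F$.

Let $9\le\theta\le21$. At $k_*$ we have $B'(1+)>0$ and $B(s)=B(1)$ for some $s>1$. So $B'<0$ somewhere, and this persists for $k\in(k_*,\frac12)$ near $k_*$. On these rays $\cS(\theta)=\{1\}$. The minimiser therefore leaves $1$ continuously, and must jump over $(\alpha,\beta)$ at some $b>\theta$.

Let $\theta\ge22$, and suppose that $s\in(s_1,\alpha]$ is optimal. Then $\psi<1/m\le\frac1{10}$ on $(s_1,s)$, and $\psi'(s)\ge0$. The coordinates $\sigma_1,\dots,\sigma_{11}$ of the minimiser in (\ref{eq:cE}) minimise $\sum_{i\le11}G(\sigma_i)$ given their sum. So $s$ is also optimal for $\theta=22$, contradicting Proposition \ref{prop:22}(2). Now apply (\ref{eq:extra}).
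\end{proof}

\section{Turning points}\label{sec:turn}

We now prove Proposition \ref{prop:turn}. For $s>s_c$ put
\[
P=R(s)-k,\qquad P_-=g'(\tau),\qquad P_0=k+1/\tau_0.
\]
These are positive. Let dots denote derivatives with respect to $t=-g(s)$, which increases with $s$. Then $\dot s=1/P$, $\dot\tau=-1/P_-$ and $\dot\tau_0=-1/P_0$.

\subsection{The interval $(s_1,\infty)$}

Here $\psi=P/P_0$ and $\dot\psi/\psi=A(s)/P^2-(\tau P_0)^{-2}$. This has the sign of $\tau\sqrt{A(s)}-\psi$, and also the sign of
\begin{equation}\label{eq:N}
1+k\tau-P/\sqrt{A(s)}.
\end{equation}
If $k<0$, then $P>\frac12$ and (\ref{eq:N}) is negative. If $k\ge0$, then $1+k\tau$ is non-increasing in $s$, and $P/\sqrt A$ is strictly increasing. Indeed, the derivative of the latter has the sign of $2A^2-PA'$, and where $A'>0$ we have $A\ge\frac1{10}$ and $PA'\le\frac1{175}$.

At a zero of $B'$ we have $\psi=1/m$. Hence
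\begin{equation}\label{eq:up}
B''>0\ \text{ at every zero of $B'$ in $(s_1,\infty)$ with }m^2A(s)<1.
\end{equation}
For $\theta\le8$ we have $m\le3$, so this covers all zeros. Part 1 is proved.

\subsection{The interval $(s_c,s_1)$ for $\theta\ge6$}

Here $k$ is the mean of $R$ over $[\tau,s]$, and $P_-=k-R(\tau)$. So
\begin{equation}\label{eq:P}
P=\frac1{s-\tau}\int_\tau^s(x-\tau)A(x)\,dx,\qquad P_-=\frac1{s-\tau}\int_\tau^s(s-x)A(x)\,dx.
\end{equation}
Also $P_0\ge k+1/\tau>1+P_-$, by Lemma \ref{lem:R}(b). Since $\ddot\tau_0>0$,
\begin{equation}\label{eq:Bdot}
\dot B=\frac1P-\frac{r-1}{P_-}-\frac\epsilon{2P_0},\qquad
\ddot B\ge\frac{(r-1)A(\tau)}{P_-^3}-\frac{A(s)}{P^3}.
\end{equation}

\begin{lem}\label{lem:half}
Let $1\le\tau<s$, define $P,P_-$ by (\ref{eq:P}), and suppose that $q=P/P_-\le\frac12$. Then $s>6$ and $A(s)\le\frac78q^2A(\tau)$.
\end{lem}

\begin{proof}
Let $x_*$ be the barycentre of $A(x)\,dx$ on $[\tau,s]$, so that $x_*-\tau=q(s-x_*)$. Let $\av{\cdot}_*$ be the average over $[x_*,s]$ with weight $x-x_*$. By Lemma \ref{lem:R}(a), $A\le1.01A(\tau)$ on $[\tau,\infty)$. So the identity $\int_{x_*}^s(x-x_*)A=\int_\tau^{x_*}(x_*-x)A$ gives
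\begin{equation}\label{eq:star}
\av{A}_*\le1.01\,q^2A(\tau).
\end{equation}
By Lemma \ref{lem:R}(a,b) this implies $0.95/\max(5,s)^2\le\frac{1.01}4\min(0.101,\tau^{-2})$. Hence $s\ge6.1$, $\tau\le0.52s$, and $x_*\le(2\tau+s)/3\le0.68s$. Therefore
\[
\av{\max(5,x)/s}_*\le\av{\max(0.82,x/s)}_*\le1-\frac{0.32}3+\frac{0.14^3}{3\cdot0.32^2}<0.903.
\]
Jensen's inequality now gives $\av A_*\ge0.95/(0.903s)^2\ge1.165A(s)$. Combine this with (\ref{eq:star}).
\end{proof}

Let $r\ge3$ and $\dot B=0$. Then $q\le\frac12$, so $3P\le P+P_-<\frac12$. Hence
\[
(r-1)q=1-\frac{\epsilon P}{2P_0}\ge\frac{11}{12}.
\]
By (\ref{eq:Bdot}) and the lemma, $P^3\ddot B\ge(\frac{11}{12}-\frac78)q^2A(\tau)>0$. This is part 2 for $\theta\ge6$.

For part 3, note that $B'(s_1+)>B'(s_1-)\ge0$, because $P_-$ jumps upwards at $s_1$. By (\ref{eq:up}) it suffices to show that $m^2A<1$ on $(s_1,\infty)$, and we may assume $\theta\ge9$. The hypothesis gives $q\le1/(r-1)$ at $\tau=1$, $s=s_1$. The lemma then gives $s_1>6$ and $A\le A(s_1)<\frac1{10}(r-1)^{-2}$ beyond $s_1$. As $m\le2(r-1)$, part 3 follows.

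\subsection{The interval $(s_c,s_1)$ for $\theta=4,5$}

Now $r=2$. Write $[\tau-1,s-1]=[c-h,c+h]$, $y=v-c$ and $\bar A=\av A_0$. Integration by parts gives
\begin{align}
P_-+P&=2h\bar A,& P_--P&=\tfrac23h^2\av{-A'}_1,\label{eq:id1}\\
\tfrac12(A(\tau)+A(s))&=\bar A+\tfrac13h^2\av{A''}_1,& \tfrac12(A(\tau)-A(s))&=h\av{-A'}_1-\tfrac1{15}h^3\av{A'''}_2.\label{eq:id2}
\end{align}
Suppose that $\dot B=0$. This means that
\begin{equation}\label{eq:zero}
P_--P=\frac{\epsilon P^2}{2P_0-P},
\end{equation}
so $P\le P_-$ and $\av{-A'}_1\ge0$.

\emph{Step 1: $c<\frac58$.} Another integration by parts gives $h\av A_1-P=\frac h3\av{(h+y)(-A')}_1$. This is non-negative, because $\av{-A'}_1\ge0$, $-A'$ changes sign only from negative to positive, and $h+y$ is positive and increasing. So (\ref{eq:id1}) and (\ref{eq:zero}) yield
\begin{equation}\label{eq:loc}
\av{-A'}_1\le\frac{3}{2(2P_0-P)}\av{A^2}_1.
\end{equation}
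Since $2P_0-P>2$, Lemma \ref{lem:R}(c) forces $\tau<\frac74$.

Put $\delta=k-\frac12$. As $\tau_0\ge1$,
\[
\tfrac32(1-1/\tau_0)\le\log\tau_0+k(\tau_0-1)=g(\tau)-g(1)\le\delta(\tau-1)\le\tfrac34\delta.
\]
Hence $2P_0\ge3+\delta\ge3+P$. Now (\ref{eq:loc}) gives $\av f_1\le0$, where $f=-A'-\frac12A^2$.

By Lemma \ref{lem:R}(a,c), $f>0.0177(v-\frac58)$ for $v\le\frac54$, and $f>0$ for larger $v$. If $c\ge\frac58$, then for each $z\ge0$ the weight at $\frac58+z$ is at least the weight at $\frac58-z$. This would give $\av f_1>0$. So $c<\frac58$.

\emph{Step 2.} We claim that
\begin{equation}\label{eq:key}
\bar A\,\av{A'''}_2<5\av{-A'}_1\av{-A''}_1.
\end{equation}
For $c\le0.41$, Lemma \ref{lem:R}(d) shows that the left side is negative and the right side is not. For $0.41\le c\le\frac58$, Lemma \ref{lem:R}(a,c,d) reduces the claim to
\[
0.101\cdot0.0185\,(c-0.41)<5\cdot0.017\,(0.0177c-0.00595),
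\]
which holds at both endpoints.

Put $\xi=h\av{-A'}_1/\bar A\ge0$. By (\ref{eq:id2}), the inequality (\ref{eq:key}) says that $\frac{A(\tau)-A(s)}{A(\tau)+A(s)}>\xi$. By (\ref{eq:id1}), $\frac{P_--P}{P_-+P}=\xi/3$. Therefore
\[
\frac{A(\tau)}{A(s)}>\frac{1+\xi}{1-\xi}\ge\Big(\frac{1+\xi/3}{1-\xi/3}\Big)^3=\frac{P_-^3}{P^3}.
\]
So $\ddot B>0$ by (\ref{eq:Bdot}). This completes the proof of Proposition \ref{prop:turn}.

\begin{rmk}\label{rmk:45}
For $\theta=4,5$, (\ref{eq:id1}) shows that $\dot B=-B'/g'$ tends, as $s\downarrow s_c$, to the finite limit
\[
-\frac{2A'(s_c)}{3A(s_c)^2}-\frac{\epsilon}{2P_0}.
\]
If this is positive, then $B$ is increasing everywhere, and $\U$--$\M$ occurs and is second order. If it is negative, then $s_c$ is not optimal, and $\U$ ends in a first order transition.
\end{rmk}

\appendix
\section{Proof of Lemma \ref{lem:R}}\label{app:R}

In both appendices, the decimals are values of explicit polynomials or elementary functions. Bounds are rounded in the safe direction.

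Both $s=1+u^2/3+\cdots$ and $\ell=u^2/6+\cdots$ are analytic in $u^2$. So $R$ is analytic at $1$, and $R(1)=\frac12$. For $s>1$ put $w=e^{-2\ell}=s^2-u^2\in(0,1)$. From $u\,ds/du=s-w$, $u\,d\ell/du=v$ and $w'=-2Rw$ we get
\begin{equation}\label{eq:RA}
R=\frac v{s-w},\qquad A=\frac{1-w(1+2vR)}{(s-w)^2}.
\end{equation}
In particular $1-1/s<R<1$. Eliminating $w$ and differentiating gives
\begin{equation}\label{eq:ode}
vA=F_0+vF_1,\qquad vA'=(F_0'-1+vF_1')A+F_1.
\end{equation}
Here $F_0=R-R^2-2R^3$ and $F_1=2R^2-2R^3$, and primes on these denote derivatives in $R$. We have $A(1)=\frac1{10}$, and at a first zero of $A$ we would have $A'>0$. So $A>0$.

\emph{The range $v\le\frac54$.} For $\rho=R-\frac12=\sum_{j\ge1}\rho_jv^j$, equation (\ref{eq:ode}) reads
\[
v\rho'+\tfrac32\rho=\mathcal N(\rho):=\tfrac v4+\tfrac v2\rho-(4+v)\rho^2-2(1+v)\rho^3.
\]
This determines the coefficients recursively: $\rho_1=\frac1{10}$, $\rho_2=-\rho_3=\frac1{350}$, and to the digits shown
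\[
\begin{array}{c|ccccccc}
j&4&5&6&7&8&9&10\\\hline
10^6\rho_j&-348.794&112.048&29.9997&-3.26133&-2.11095&-0.03678&0.12450
\end{array}
\]

To bound the tail we use the submultiplicative norm $\|f\|=\sum|f_j|(3/2)^j$. Let $\hat\rho$ be the Taylor polynomial of degree $10$. Then $\|\hat\rho\|<0.1692$. The terms of $\mathcal N(\hat\rho)$ of degree at least $11$ have norm less than $10^{-4}$, even if all coefficients are replaced by their moduli. On the ball of radius $0.17$, $\mathcal N$ has Lipschitz constant less than $3.1$. On series starting in degree $11$, the inverse of $v\partial_v+\frac32$ has norm $1/12.5$. The contraction principle therefore gives $\|\rho-\hat\rho\|\le1.1\cdot10^{-5}$. For the Taylor polynomial $p$ of degree $8$, it follows that
\[
\|\rho-p\|<2\cdot10^{-5}.
\]

The error made in replacing $\rho$ by $p$ in a linear functional $\Lambda$ is thus at most $2\cdot10^{-5}\sup_{j\ge9}(2/3)^j|\Lambda(v^j)|$. For $h\le c\le\frac58$, the averages of powers of $v$ are largest when $h=c=\frac58$. There
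\[
\av{(v^j)'''}_1=6(j-2)(\tfrac54)^{j-3},\qquad\av{(v^j)''''}_2=60\,\tfrac{(j-2)(j-3)}{j+1}(\tfrac54)^{j-4}.
\]
We obtain the following error bounds, the first three holding pointwise on $[0,\frac54]$:
\[
\begin{array}{ccccc}
A&A'&A''&\av{A''}_1&\av{A'''}_2\\\hline
3\cdot10^{-5}&1.9\cdot10^{-4}&1.9\cdot10^{-3}&9\cdot10^{-5}&4.1\cdot10^{-4}
\end{array}
\]
On $[0,\frac54]$ the polynomial $p$ satisfies
\begin{gather*}
p'\le0.1+0.00572v-0.00857v^2,\qquad -p''\ge0.0177v-0.00576,\qquad p''''\le0.0185v-0.008,\\
-p'''\ge0.01714+0.00837v-0.00673v^2-0.0036v^3\ge0.01.
\end{gather*}
Also $-p''(\frac34)>0.0083$ and $p(\frac54)>0.12$. These give (a) and (c) for $v\le\frac54$. Together with $\av v_j=c$, $\av{v^2}_1\le1.2c^2$ and $\av{v^3}_1\le1.6c^3$, they also give (d).

\emph{The range $v\ge\frac54$.} Put $\omega=-A'/A^2$. At $v=\frac54$ the bounds above give $\omega>\frac32$ and $R>0.6$. Differentiating (\ref{eq:ode}) gives
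\[
v\omega'=(F_0'-2+vF_1')\omega-F_0''-vF_1''-2F_1'/A+2vA\omega^2.
\]
So at any point where $\omega=\frac32$,
\[
v\omega'>\tfrac12+9R(1-R)+v(18R-9R^2-4)-2F_1'/A.
\]
If $R\ge\frac23$, then $F_1'\le0$ and the right side is positive. If $0.6\le R\le\frac23$, then $0\le F_1'\le0.24$. Moreover (\ref{eq:ode}) and $A'<0$ give $A>F_1/(1-F_0')\ge\frac2{27}$. The right side then exceeds $2.5+4.45-6.48>0$. So $\omega$ never returns to $\frac32$, which completes (a) and (c).

\emph{Part (b).} For $s\ge2$, (\ref{eq:RA}) gives $A\le s^{-2}$, because $s(1+2vR)\ge2$. For $s\le2$ use (a).

Next, (\ref{eq:RA}) gives $s^2A\ge1-2sw$. The function $sw$ is decreasing, and $2sw<0.046$ at $s=5$. This proves the lower bound for $s\ge5$, and (a) extends it to $s\le5$.

Finally, $e^{-\ell}=(s+u)e^{-u}\ge2se^{-s}$, since $u\le s$ and $(s+x)e^{-x}$ decreases in $x\ge0$. \qed

\section{Proof of Proposition \ref{prop:22}}\label{app:22}

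Let $\delta=k-\frac12$, and let $W(x)$ be $G(x)-G(1)-\frac12(x-1)$ computed at $k=\frac12$. For fixed $b$, we may replace $G(x)$ in (\ref{eq:cE}) by $W(x)+\frac\delta2(x-1)^2$, which changes $\cE$ by a constant. We do so throughout. For $0\le\eta<1$ and $v>0$,
\[
W(1-\eta)=\frac{\eta^2}4+\sum_{j\ge2}\frac{\eta^j}{j(j-1)},\qquad
W(1+v)=-v^2\chi(v),
\]
where $\chi(v)=\int_0^1(1-y)(R(1+vy)-\frac12)\,dy$ is positive and increasing. Taking $u=\sigma$ in $\Gamma$ gives $W(x)\le x\log2x-\frac14x^2-\frac32x+\frac54$ for $x\ge1$.

\subsection{Part 1}

A root $s>1$ of $B=\theta/2$ has $v<m$ and energy $W(1+v)+mW(1-v/m)$, while the root $s=1$ has energy $0$. This expression decreases with $m$. So for $\theta\le21$ it suffices to show that
\[
\lambda(v):=9.5\,v^{-2}\,W(1-v/9.5)>\chi(v)\qquad(0<v<9.5).
\]
Both sides are increasing, and the following table proves the inequality on each interval $[v_-,v_+]$.
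\[
\begin{array}{c|cccccc}
[v_-,v_+]&[0,5]&[5,6.5]&[6.5,7.5]&[7.5,8.25]&[8.25,9]&[9,9.5]\\\hline
\lambda(v_-)>&0.0789&0.0918&0.0983&0.1042&0.1102&0.1192\\
\chi(v_+)<&0.0737&0.0889&0.0975&0.1033&0.1086&0.1119
\end{array}
\]

For $\theta\ge22$, take $\sigma_1=8.5$, ten coordinates equal to $\frac14$, and all others equal to $1$. The energy is $W(8.5)+10W(\frac14)<-0.03$.

\subsection{Part 2}

Suppose that $s$ is optimal. The function $B=s+10\tau$ is strictly increasing on $[s_1,s]$, so $B(s)>s_1+10$.

\emph{The case $k\le0.58$.} Let $d=\max(\delta,0)$. From $g(s_1)=g(1)$ and $A<0.101$ we get $s_1-1\ge19.8d$. Put $B_0=11+19.8d$, so that $B_0\le B(s_1)<B(s)$. By Lemma \ref{lem:opt}(i), any $s'\in\cS(2B_0)$ satisfies $s'<s$, and hence $s'\le s_1$.

If $s'\in(s_c,s_1]$, then $B'(s'-)\ge0$, so $P/P_-\le\frac1{10}$ there. Lemma \ref{lem:half} gives $s'>6$, and then $k\ge\ell(6)/5>0.7$, which is false. So $1\le s'\le s_c$. The minimum energy is therefore non-negative, since $G$ is convex on $(0,s_c]$.

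On the other hand, the point $(8.5+19.8d,\frac14,\dots,\frac14)$ has energy at most
\[
x\log2x-\tfrac14x^2-\tfrac32x+\tfrac54+10W(\tfrac14)+\tfrac d2\big((x-1)^2+5.625\big),\qquad x=8.5+19.8d.
\]
This is convex in $d$, and is less than $-0.03$ at both $d=0$ and $d=0.08$. We have a contradiction.

\emph{The case $k\ge0.58$: bounds on $s$ and $\tau$.} By Lemma \ref{lem:R}(b), $P/\sqrt A\ge(1-k)s-1$. As (\ref{eq:N}) is non-negative, $s\le\bar s:=(2+k\tau)/(1-k)$. Hence
\[
\log\tau+k\tau=g(s)\ge g(\bar s)\ge\log2\bar s-2-k\tau,\qquad\text{that is,}\qquad
\frac{\tau e^{2+2k\tau}}{2\bar s}\ge1.
\]
The last fraction increases with $\tau$ and decreases with $k$. It is less than $1$ at $(k,\tau)=(0.58,\frac23)$ and at $(0.865,1)$. So, writing $\eta=1-\tau$, we have $\eta<\frac13$, $k<0.865$ and $v<21$. If $v\ge12$, then $\tau e^{1.73\tau}\ge26e^{-2}$, which gives $\eta<0.17$.

\emph{An inequality from optimality.} Put $z=10\eta/v$. Then $z<1$, because $B(s)>11$. The point with eleven equal coordinates and the same sum has energy at most $\delta v^2(1-z)^2/22$, since $W\le0$ on $[1,\infty)$. So optimality implies
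\[
2\chi\ge\delta-\tfrac1{11}\delta(1-z)^2+\tfrac1{10}z^2\big(1+k+\tfrac\eta3\big).
\]
Put $\bar R=\ell(s)/v-\frac12$, which increases with $v$. The equation $g(s)=g(\tau)$ reads
\[
\bar R=\delta+\frac{z\gamma}{10},\qquad\text{where}\quad\gamma=k-\frac{\log(1-\eta)}\eta\in[1+k,\,1+k+0.65\eta].
\]
Let $I=v^2(\bar R-2\chi)=u^2-2v-(s+1)\ell$, which satisfies $I''=vA$. The last two displays combine to give
\begin{equation}\label{eq:test}
\frac I{v^2}\le\frac z{10}\Big(\gamma-z\big(1+k+\tfrac\eta3\big)\Big)+\frac{\delta(1-z)^2}{11}.
\end{equation}
We show that this is impossible for every $v<21$.

\emph{The range $v\le3.5$.} We claim that $Y=I-0.3v^2\bar R$ is positive. It vanishes at $v=0$ with its first two derivatives, and $10Y'''=A+7vA'$.

For $v\le\frac54$, $Y'''$ is positive while $A'\ge0$ and is decreasing afterwards. For $\frac54\le v\le\frac72$ we have $vA>0.096$. Indeed $A$ is decreasing there, and exceeds $0.077$, $0.055$, $0.038$ at $s=3$, $4$, $4.5$ respectively. So $Y'''<0$ in that range, by Lemma \ref{lem:R}(c).

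Thus $Y'''$ changes sign just once on $(0,3.5]$, from positive to negative, and $Y$ changes sign at most once, in the same direction. At $v=3.5$ we have $u=4.498887$, $\ell=2.301786$ and $Y>0.0007$. This proves the claim.

Insert $I/v^2\ge0.3(\delta+z\gamma/10)$ and $\eta\le0.35z$ into (\ref{eq:test}). We get
\[
0.3\delta\le\tfrac1{10}(1.5+\delta)z(0.7-z)+0.035z^2\big(0.455-\tfrac z3\big)+\tfrac1{11}\delta(1-z)^2.
\]
The coefficient of $\delta$ on the right is less than $0.3$, so the inequality must also hold at $\delta=0.08$. But then the left side is $0.024$, and the cubic on the right is less than $0.0239$ on $[0,1]$.

\emph{The range $3.5\le v\le21$.} Since $\delta\le\bar R-0.158z$, the right side of (\ref{eq:test}) is at most
\[
X=\tfrac1{10}(1-z)(\bar R+1.342z)+\tfrac1{10}z\eta\big(0.65-\tfrac z3\big).
\]
Using $u^2=s^2-w$, $w<0.011$ and $\ell\le s-\log2s$, the left side is at least
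\[
\iota(v)=v^{-2}\big((s+1)\log2s-3s+1.989\big).
\]
The function $v^3\iota'$ is concave in this range and positive at $v=3.5$. So the minimum of $\iota$ over a subinterval is attained at an endpoint. In each row below we maximise $X$ over $0\le z\le1$, subject to the stated bounds.
\[
\begin{array}{c|c|c|c|c}
v&\bar R\le&\text{other bounds}&X<&\iota>\\\hline
{[3.5,3.8]}&0.168&\eta\le0.38z&0.0466&0.0468\\
{[3.8,4.5]}&0.190&\eta\le0.45z&0.0486&0.0489\\
{[4.5,6]}&0.227&\eta\le0.6z&0.0522&0.0530\\
{[6,12]}&0.312&\eta\le1/3&0.0580&0.0583\\
{[12,21]}&0.368&\eta\le0.17,\ z\le0.142&0.0494&0.0522
\end{array}
\]
Every row contradicts (\ref{eq:test}), which completes the proof. \qed

\end{document}
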